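\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Generic gauges and Minkowski measurability]{Generic gauges and a Minkowski measurability criterion for self-similar subsets of Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
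Lapidus conjectured that a nontrivial self-similar set is Minkowski measurable if and only if it is nonlattice.
We prove this in every dimension when distance is measured by a generic convex gauge, for all self-similar sets with the open set condition and a finite rotation group.
Nonlattice sets are measurable for every gauge, and lattice sets fail to be measurable for an open dense set of gauges.
For arbitrary rotation groups we obtain a similar criterion near the Euclidean ball, under a nondegeneracy condition.
On the line, where all gauges are equivalent, we prove the lattice half of the conjecture without any separation condition.
\end{abstract}

\maketitle

\section{Introduction}

The theory of complex dimensions \cite{LvF,FZF} encodes the volumes $|A_t|$ of the $t$-neighborhoods of a compact set $A\subset\R^N$ in a zeta function, and reads the geometry of $A$ from the poles.
A set of Minkowski dimension $D$ is Minkowski measurable if $t^{D-N}|A_t|$ has a positive and finite limit as $t\to0^+$.
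Lapidus, Radunovi\'c and \v Zubrini\'c \cite{LRZ} showed, under hypotheses on the zeta function, that this happens exactly when $D$ is a simple pole and no other pole lies on the critical line $\{\re s=D\}$.

To use this criterion one must know which of the possible poles occur.
For a self-similar set with ratios $r_1,\dots,r_m$, the candidates are the solutions of $\sum_j r_j^s=1$.
In the \emph{lattice} case, when the numbers $\log r_j$ generate a discrete group, infinitely many candidates lie on the critical line.
Their residues depend on the geometry of the set, and the nonreal ones might all vanish.
Lapidus \cite[Conj.~3]{Lap} conjectured, originally for $N-1<D<N$, that they do not, so that a self-similar set is Minkowski measurable if and only if it is nonlattice.

Under the open set condition, nonlattice sets are measurable; see \cite{Lap,Fal} for $N=1$ and Gatzouras \cite{Gat} for all $N$.
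The converse on the line was proved under extra hypotheses in \cite{LvF}, and under the open set condition alone by Kombrink and Winter \cite{KW}.
For $N\ge2$, the published results that we know either assume that the tube function of a generator is piecewise polynomial \cite{LPW,KPW}, or treat particular planar families \cite{FL1,FL2}.

The number $|A_t|$ is the measure of the set of translates of a ball that meet $A$.
Neither the dimension nor the lattice property depends on the choice of a ball as test body, and any convex body $K$ may be used in its place.
Our main result, Theorem \ref{main}, proves the conjectured dichotomy for generic $K$, in every dimension.
It applies to every self-similar set with the open set condition and a finite rotation group that spans $\R^N$ and has dimension $D<N$.
Nothing is assumed about the shape of the holes or the way the pieces touch.
The set may contain segments or flat pieces of any dimension, and $D$ may be an integer.
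In the lattice case, a generic $K$ produces infinitely many complex dimensions on the critical line.

As a consequence, such a set is nonlattice if and only if it is Minkowski measurable for all $K$ near the Euclidean ball (Corollary \ref{crit}).
Theorem \ref{rot} gives a criterion of the same kind for arbitrary rotation groups, provided that some empty ball touches the set at $N+1$ affinely independent points.
For $N=1$, Theorem \ref{main} is the one-dimensional theorem quoted above.
In that dimension we go further and remove the open set condition from the lattice case (Theorem \ref{line}).

We do not decide the conjecture for the Euclidean ball itself when $N\ge2$.
We show that, in the classes above, any exception disappears under an arbitrarily small change of the ball.

The proofs in \cite{KW,KPW,FL2} look for a singularity of the tube function.
In higher dimensions singularities have both signs and may cancel.
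We avoid cancellation by taking an alternating sum of the tube functions of finitely many nearby bodies.
This sum is nonnegative, as in Choquet's theory of alternating capacities \cite{Cho}, and it detects only the positions in which the body has prescribed contacts with $A$.
The main work is to find contacts that determine the size of the body.
For this we inflate an empty body, in the spirit of Delaunay's empty sphere \cite{Del}.

Minkowski contents relative to a convex body are studied in \cite{CLL}, and for fractal dimensions by Fry\v s \cite{Fry}, who analyzes the Sierpi\'nski gasket.
The finiteness of the set of faces in Lemma \ref{faces} is a form of known results on convex hulls of self-similar sets \cite{SW,TD}.

\section{Preliminaries}

We write $|E|$ for Lebesgue measure and $B(x,\rho)$ for the open Euclidean ball.
The letters $c$ and $C$ denote positive constants that may change from line to line.

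\begin{Definition}
A \emph{gauge} is a compact convex set $K\subset\R^N$ with $0$ in its interior; it need not be symmetric.
We put $\|y\|_K:=\inf\{t>0:y\in tK\}$.
A \emph{placement} of $K$, of \emph{size} $t>0$, is a set $x+tK$.
The \emph{tube function} of a compact set $A$ and its \emph{tube zeta function} are
\[
V_K(t):=|\{x:(x+tK)\cap A\ne\emptyset\}|=|A-tK|,\qquad
\widetilde\zeta_K(s):=\int_0^1t^{s-N-1}V_K(t)\,dt .
\]
The set $A$, of Minkowski dimension $D$, is \emph{$K$-measurable} if $t^{D-N}V_K(t)$ has a positive and finite limit as $t\to0^+$.
\end{Definition}

When $K$ is the unit ball, these are the notions of \cite{LRZ}.
We also use the average $\overline V_K:=\int_{O(N)}V_{RK}\,dR$ with respect to Haar probability measure.

With the Hausdorff metric, the gauges form a locally compact space, hence a Baire space.
A gauge is \emph{smooth} if its boundary is $C^\infty$ with positive curvature.
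Smooth gauges are dense, and a ball of some positive radius rolls freely inside each of them; see \cite{Schn}.

Let $S_j(x)=r_jR_jx+a_j$, $1\le j\le m$, be contracting similarities with $R_j\in O(N)$, and let $A$ be their attractor.
For a word $w=j_1\cdots j_n$, we write $S_w=S_{j_1}\circ\cdots\circ S_{j_n}$, with ratio $r_w$ and orthogonal part $R_w$.
The sets $A_w:=S_wA$ are the \emph{pieces} of $A$.
The \emph{rotation group} $G$ is the group generated by the $R_j$.
For $0<\tau<1$, let $\W_\tau$ be the set of words $w$ with $r_w\le\tau$ all of whose proper prefixes have ratio greater than $\tau$.

Until Section \ref{strings} we assume the \emph{open set condition}: there is a bounded nonempty open set $U$, called \emph{feasible}, such that the $S_jU$ are disjoint subsets of $U$.
By Schief's theorem \cite{Schief} we may take $U\cap A\ne\emptyset$.
We use three standard facts.

\smallskip
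\noindent{\bf F1}
We have $\sum_jr_j^D=1$, $\#\W_\tau\asymp\tau^{-D}$ and $V_K(t)\asymp t^{N-D}$ for $t\le1$.
A ball of radius $C\tau$ meets boundedly many pieces $A_w$ with $w\in\W_\tau$.
See \cite{Hut}.

\smallskip
\noindent{\bf F2}
We have $A\cap S_wU=S_w(A\cap U)$, because $A\subset\overline U$.
Distinct words with the same ratio have disjoint sets $S_wU$.

\smallskip
\noindent{\bf F3}
In the lattice case there are $c>0$ and arbitrarily small $\lambda$ such that at least $c\lambda^{-D}$ words have $r_w=\lambda$.
If $G$ is finite, we may also require $R_w=I$.
Indeed, the ratio takes boundedly many values on $\W_\tau$, so the pigeonhole principle applies, and a suffix of bounded length corrects the orthogonal part.

\smallskip
The next lemma is the renewal argument of \cite{Gat}, with a gauge.

\begin{Lemma}\label{renewal}
Let $V=\overline V_K$, or let $G$ be finite and $V=V_K$.
The tube zeta function of $V$ extends meromorphically to a half-plane $\{\re s>D-\eps\}$, and its poles on the critical line are simple.

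$(a)$ In the nonlattice case, $t^{D-N}V(t)$ converges, and $D$ is the only pole on the critical line.

$(b)$ In the lattice case, $t^{D-N}V(t)=\Psi_K(\log(1/t))+o(1)$, where $\Psi_K$ is positive, continuous and periodic, with a period $T$ independent of $K$.
The poles on the critical line are the points $D+2\pi in/T$ for which the $n$-th Fourier coefficient of $\Psi_K$ is nonzero.
The map $K\mapsto\Psi_K$ is continuous for the supremum norm.
\end{Lemma}

\begin{proof}
Put $\ell_w=\log(1/r_w)$.
Let $g_K(\sigma)=e^{(N-D)\sigma}V_K(e^{-\sigma})$ for $\sigma\ge0$, and $g_K(\sigma)=0$ for $\sigma<0$.
The difference $\sum_j|A_j-tK|-|A-tK|$ is at most $Ct^N$ times the number of words $w\in\W_t$ for which $A_w$ lies within $Ct$ of some $A_i$, with $i$ different from the first letter of $w$.

Choose a word $v$ with $A_v\subset U$.
If $w=w'vw''$ with $w'$ nonempty, then $A_w$ is at distance at least $cr_{w'}$ from the complement of $S_{w'}U$, and hence from such an $A_i$.
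So the words to be counted contain $v$ only within a bounded distance of their ends, and their total weight $\sum r_w^D$ is $O(t^\eps)$ for some $\eps>0$.
Therefore
\begin{equation}\label{ren}
g_K(\sigma)=\sum_jr_j^D\,g_{R_j^{-1}K}(\sigma-\ell_j)+z_K(\sigma),\qquad |z_K(\sigma)|\le Ce^{-\eps\sigma},
\end{equation}
where $z_K$ is piecewise continuous and the bound is uniform over rotations of $K$.

Averaging \eqref{ren} over $O(N)$ gives a scalar equation $g=\mu*g+Z$ with $\mu=\sum_jr_j^D\delta_{\ell_j}$.
If $G$ is finite, we can instead iterate \eqref{ren} until $R_w$ first returns to $I$.
This gives an equation of the same form for $g_K$, with $\mu=\sum_wr_w^D\delta_{\ell_w}$ summed over first-return words.
The return time has exponential tails, so $\mu$ is a probability measure with an exponential moment, and $Z$ decays exponentially.
Some power of each letter is a first-return word.
Hence in both cases $\mu$ is arithmetic exactly when the system is lattice; let $T$ then be its span.

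The key renewal theorem \cite[\S XI.1]{Fel} gives the asymptotics of $g$.
In the arithmetic case the convergence is uniform over a period, because $Z$ decays exponentially.
The zeta function is the Laplace transform $\widehat Z/(1-\widehat\mu)$, evaluated at $s-D$.
On the imaginary axis $1-\widehat\mu$ has only simple zeros, at $0$ in case $(a)$ and at the points $2\pi in/T$ in case $(b)$.
By Abel's theorem the residues in case $(b)$ are the Fourier coefficients of $\Psi_K$.
Finally, $e^{-\delta}K\subset K'\subset e^{\delta}K$ implies $V_K(e^{-\delta}t)\le V_{K'}(t)\le V_K(e^{\delta}t)$, which gives the continuity in $K$.
\end{proof}

\section{Generic gauges and a criterion for Minkowski measurability}

We first state the results, then prove them and give examples.

\begin{Theorem}[Dichotomy for generic gauges]\label{main}
Let $A\subset\R^N$ be the attractor of a self-similar system with the open set condition and a finite rotation group.
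Assume that $D<N$ and that $A$ lies in no hyperplane.

$(a)$ If the system is nonlattice, then $A$ is $K$-measurable for every gauge $K$.

$(b)$ If the system is lattice, then the gauges $K$ for which $A$ is not $K$-measurable form an open dense set.
For $K$ in a dense $G_\delta$ set, $\widetilde\zeta_K$ has infinitely many poles on the critical line.
\end{Theorem}

Together with Lemma \ref{renewal}, this gives the following criterion.

\begin{Corollary}[Minkowski measurability criterion]\label{crit}
Under the hypotheses of Theorem \ref{main}, the following are equivalent$:$

$(a)$ The system is nonlattice.

$(b)$ $A$ is $K$-measurable for every gauge $K$.

$(c)$ $A$ is $K$-measurable for all $K$ in some neighborhood of the unit ball.

$(d)$ For all $K$ in some neighborhood of the unit ball, $D$ is the only pole of $\widetilde\zeta_K$ on the critical line.
\end{Corollary}

We say that $A$ \emph{has a vertex} if some feasible open set contains a closed ball whose interior misses $A$ and whose boundary contains $N+1$ affinely independent points of $A$.

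\begin{Theorem}[Arbitrary rotation groups]\label{rot}
Let $A\subset\R^N$ be a self-similar set with the open set condition that has a vertex.
The system is nonlattice if and only if $t^{D-N}\overline V_K(t)$ converges for all $K$ in some $C^\infty$ neighborhood of the unit ball.
In the lattice case, there are smooth gauges $K$, arbitrarily close to the ball in $C^\infty$, for which $A$ is not $K$-measurable.
\end{Theorem}

\begin{Remark}
$(a)$ The two geometric hypotheses of Theorem \ref{main} exclude only trivial cases.
If $D=N$, then $V_K(t)\to|A|>0$ for every $K$.
A set that lies in a hyperplane can be studied in its affine hull, and this does not affect Euclidean measurability \cite{Res}.

$(b)$ By Baire's theorem, a generic gauge works for countably many systems at once.
So there are gauges, arbitrarily close to the ball, for which Lapidus's dichotomy holds for all systems with algebraic coefficients that satisfy the hypotheses of Theorem \ref{main}.

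$(c)$ The set $A$ has a vertex if the interior of a convex polytope $P\subset U$ misses $A$ and $\partial P\subset A$.
Indeed, the centers and radii of the balls inside $P$ form a polytope, and a vertex of it with maximal radius gives the required ball.
\end{Remark}

\subsection{Alternating sums}
Let $K\subset K_0,\dots,K_k$ be gauges such that $K_I:=K\cup\bigcup_{i\in I}K_i$ is convex for every $I\subset\{0,\dots,k\}$.
Define
\[
\Delta(t):=\big|\{x:\ x+tK\text{ misses }A,\ \text{and }x+tK_i\text{ meets }A\text{ for every }i\}\big|.
\]
By inclusion and exclusion,
\begin{equation}\label{alt}
\Delta(t)=\sum_I(-1)^{|I|+1}V_{K_I}(t).
\end{equation}
Let $\overline\Delta$ be the average of $\Delta$ over simultaneous rotations of all these gauges.

\begin{Lemma}\label{peak}
Let the system be lattice and $G$ finite.
Suppose that
\begin{equation}\label{ab}
\int_\tau^{2\tau}\Delta(t)\,dt\le a\,\tau^{N-D+1}\ \text{ for small }\tau,\qquad
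\limsup_{t\to0^+}t^{D-N}\Delta(t)\ge b .
\end{equation}
Then some $\Psi_{K_I}$ has at least $2^{-k-2}b/a$ nonzero Fourier coefficients.
The same holds for arbitrary $G$ if $\Delta$ and $V_{K_I}$ are replaced by their averages.
\end{Lemma}

\begin{proof}
By \eqref{alt}, the function $\Psi=\sum_I(-1)^{|I|+1}\Psi_{K_I}$ is nonnegative.
Its mean is at most $a/\log2\le2a$, and its maximum is at least $b$.
Each Fourier coefficient of $\Psi$ is bounded by its mean, so at least $b/(2a)$ of them are nonzero.
The sum has $2^{k+1}$ terms.
\end{proof}

\subsection{Faces and support elements}
In this subsection and the next two, we assume the hypotheses of Theorem \ref{main}.
For a unit vector $u$ and a compact set $E$, the \emph{face} $F_u(E)$ is the set of points of $E$ that minimize $\ip{\cdot}{u}$.
Let $L(u)$ be the linear span of the sets $F_u(RA)-F_u(RA)$, $R\in G$.
Then $L(u)\perp u$, and every face $F_u(A_w)$ lies in a translate of $L(u)$.

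\begin{Lemma}\label{faces}
The map $u\mapsto L(u)$ takes finitely many values.
For each $u$ there is $\gamma(u)>0$ such that the following hold for every word $w$, every $y\in A_w$ and every unit vector $u'$.

$(i)$ There is $y'\in F_u(A_w)$ with $\ip{y-y'}{u}\ge\gamma(u)|y-y'|$.

$(ii)$ If $|u'-u|<\gamma(u)$, then $L(u')\subset L(u)$.

$(iii)$ If $B(y-\rho u',\rho)$ misses $A_w$ and $|u'-u|+\diam A_w/(2\rho)<\gamma(u)$, then $y\in F_u(A_w)$.
\end{Lemma}

\begin{proof}
Let $J_u(R)$ be the set of $j$ for which $RA_j$ meets $F_u(RA)$.
Then
\[
F_u(RA)=\bigcup_{j\in J_u(R)}\big(Ra_j+r_jF_u(RR_jA)\big),\qquad R\in G.
\]
This contracting system has a unique solution in nonempty compact sets.
So $J_u$ determines $L(u)$, and there are finitely many maps $J_u$.

Let $\gamma_0$ be the least positive value of $\min_{RA_j}\ip{\cdot}{u}-\min_{RA}\ip{\cdot}{u}$ over $R$ and $j$, and put $\gamma(u)=\gamma_0/\diam A$.
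If $y\in F_u(A_w)$, take $y'=y$ in $(i)$.
Otherwise follow an address of $y$ that begins with $w$, and let $A_v$ be the last piece along it that meets $F_u(A_w)$.
Any $y'\in F_u(A_v)\subset F_u(A_w)$ satisfies $\ip{y-y'}{u}\ge\gamma_0r_v$ and $|y-y'|\le r_v\diam A$.
This proves $(i)$.

If $y\in F_{u'}(A_w)$, then $\ip{y-y'}{u'}\le0$, and $(i)$ forces $y=y'$ when $|u'-u|<\gamma(u)$.
So $F_{u'}(A_w)\subset F_u(A_w)$.
Every element of $G$ is some $R_w$, so $(ii)$ follows.
In $(iii)$ we have $\ip{y-y'}{u'}\le|y-y'|^2/(2\rho)$, which again forces $y=y'$.
\end{proof}

A \emph{support element} of radius $\rho>0$ is a pair $(p,u)$ such that $p\in A$, $|u|=1$ and $B(p-\rho u,\rho)$ misses $A$.
Its \emph{flat} is $p+L(u)$.
It is \emph{regular} if $A$ contains a neighborhood of $p$ in this flat.
The last condition is automatic when $L(u)=\{0\}$.

\begin{Lemma}\label{support}
$(i)$ If $(p,u)$ is a support element, then $\ip{y-p}{u}\ge0$ for all $y\in A$ near $p$.
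For each $\rho>0$, every support element $(p',u')$ of radius $\rho$ close enough to $(p,u)$ satisfies $p'+L(u')\subset p+L(u)$.

$(ii)$ There is $\eps_0>0$ and, for each $\rho>0$, a finite union $Z_\rho$ of proper affine subspaces with the following property.
If $(p,u)$ is a support element of radius $\rho$ and $|u_0-u|\le\eps_0$, then $p+L(u_0)\subset Z_\rho$.
\end{Lemma}

\begin{proof}
$(i)$ We may assume that $(p,u)$ also has radius $\rho$.
Choose $n$ so that the pieces $A_w$ with $|w|=n$ have diameter less than $\gamma(u)\rho$.
Every point of $A$ near $p$ lies in such a piece that also contains $p$.
By Lemma \ref{faces}$(iii)$, $p$ lies in the face $F_u$ of that piece.
For the piece containing $p'$, the same is true of $p'$.
Now use Lemma \ref{faces}$(ii)$.

$(ii)$ Cover the unit sphere by finitely many balls $B(\bar u,\gamma(\bar u)/4)$, and let $\eps_0=\min\gamma(\bar u)/4$.
Choose $n$ so that the pieces with $|w|=n$ have diameter less than $4\eps_0\rho$.
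By Lemma \ref{faces}$(ii)$ and $(iii)$, the union of the flats $F_{\bar u}(A_w)+L(\bar u)$, $|w|=n$, has the stated property.
\end{proof}

Let $K$ be smooth, $E\subset A$ compact and $x\notin E$.
Put $d_K(x,E)=\min_{y\in E}\|y-x\|_K$.
A \emph{nearest pair} of $x$ in $E$ is a pair $(p,u)$, where $p$ attains this minimum and $u$ is the outer unit normal of $x+d_K(x,E)K$ at $p$.
If $p$ is interior to $E$ relative to $A$, then $(p,u)$ is a support element.
If we move $x$ slightly towards $p$, then by strict convexity $(p,u)$ becomes the only nearest pair.
All nearest pairs of points near the new $x$ are then close to $(p,u)$.

\begin{Lemma}\label{regular}
Let $\Omega$ be a nonempty open set disjoint from $E$.
Suppose that all nearest points in $E$ of points of $\Omega$ are interior to $E$ relative to $A$.
Then some $x\in\Omega$ has a regular nearest pair.
\end{Lemma}

\begin{proof}
Choose $x\in\Omega$ and a nearest pair $(p,u)$ with $\dim L(u)$ minimal.
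We may assume that it is the only nearest pair of $x$.
Let $v\in L(u)$ be small, and let $(p',u')$ be a nearest pair of $x+v$.
It is a support element close to $(p,u)$, with radius bounded below.
By Lemma \ref{support}$(i)$ and minimality, $p'\in p+L(u)$ and $L(u')=L(u)$.
Hence $u'\perp L(u)$, so $p'$ is the unique point of the flat $p+L(u)$ nearest to $x+v$.
That point is $p+v$.
Thus $p+v\in A$.
\end{proof}

\subsection{Contacts that determine the size}
If the flats of the contacts have a common point, the body can be dilated about that point and still touch all of them.
We now show that this freedom can always be removed.

\begin{Proposition}\label{pinned}
Every smooth gauge is a limit of smooth gauges $K$ that have a placement $Q\subset U$ with the following properties.
The set $Q\cap A$ consists of points $p_0,\dots,p_k\in\partial Q$, with $k\le N$.
If $u_i$ is the outer unit normal of $Q$ at $p_i$, then each $(p_i,u_i)$ is regular, and
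\begin{equation}\label{empty}
\bigcap_{i=0}^k\big(p_i+L(u_i)\big)=\emptyset .
\end{equation}
\end{Proposition}

\begin{proof}
Fix a small open $C^2$ neighborhood $\mathcal N$ of the given gauge, in which the diameters are at most $C_0$ and a ball of radius $\rho_0$ rolls freely inside every gauge.
A \emph{configuration} is a placement $Q$ of a gauge $K\in\mathcal N$ with $A\cap\inte Q=\emptyset$, together with distinct points $p_0,\dots,p_k\in A\cap\partial Q$ whose support elements $(p_i,u_i)$ are regular.
Let $M$ be the intersection in \eqref{empty}.
Since $L$ takes finitely many values, there is $C_1$ such that
\begin{equation}\label{hoffman}
\operatorname{dist}(p_0,M)\le C_1\diam Q\qquad\text{whenever }k\le N\text{ and }M\ne\emptyset .
\end{equation}

\emph{Step 1: the first contact.}
Fix $y_1\in A\cap U$, and let $\rho>0$ be small.
No piece lies in a hyperplane.
By Baire's theorem, $Z_\rho$ therefore contains no piece, and there is $y\in A\cap B(y_1,\rho)$ outside $Z_\rho$.
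Since $D<N$, the set $A$ has empty interior.
Apply Lemma \ref{regular} with $E=A$ to a tiny open set near $y$.
We get a configuration with one contact $(\bar p,\bar u)$, where $\bar p\in B(y_1,\rho)\setminus Z_\rho$.
Here $\dim M\le N-1$.

We shall lower $\dim M$ repeatedly, adding at most one contact each time.
Throughout, we keep
\begin{equation}\label{keep}
p_0+L(u_0)\subset\bar p+L(\bar u),\qquad |u_0-\bar u|<\eps_0 .
\end{equation}

\emph{Step 2: inflation.}
Suppose that $M\ne\emptyset$, and let $q$ be the point of $M$ closest to $p_0$.
For $s\ge1$ put $Q_s=q+s(Q-q)$ and $p_i(s)=q+s(p_i-q)$.
The placement $Q_s$ meets the flat $p_i+L(u_i)$ exactly at $p_i(s)$, with normal $u_i$.
Let $[1,s^*]$ be the maximal interval on which $A\cap\inte Q_s=\emptyset$ and $p_i(s)\in A$ for all $i$.
Both conditions are closed.

On this interval $Q_s$ has size less than $\rho/\rho_0$.
Otherwise $(p_0(s),u_0)$ would be a support element of radius $\rho$, and \eqref{keep} and Lemma \ref{support}$(ii)$ would give $\bar p\in p_0(s)+L(\bar u)\subset Z_\rho$.
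In particular $s^*<\infty$.
By \eqref{hoffman}, $|p_0(s^*)-p_0|\le C_0C_1\rho/\rho_0$.
Write $Q^*=Q_{s^*}=x^*+t^*K$ and $p_i^*=p_i(s^*)$.

\emph{Step 3: a flat that misses $q$.}
By Lemma \ref{support}$(i)$ and strict convexity, there are small disjoint closed balls $B_i$ centered at $p_i^*$ with $B_i\cap A\cap Q^*=\{p_i^*\}$.
Put
\[
E_i=A\cap B_i\quad(0\le i\le k),\qquad E_\infty=A\setminus\bigcup_i\inte B_i,\qquad \delta_j=d_K(\cdot,E_j).
\]
Call $j$ \emph{active} if $\delta_j(x^*)=t^*$.
Every finite index is active, and $\delta_\infty(x^*)\ge t^*$.
For active $j$ and $x$ near $x^*$, the nearest points in $E_j$ lie near $E_j\cap Q^*$.
They are therefore interior to $E_j$ relative to $A$.

We claim that for some active $j_0$ there are points arbitrarily close to $x^*$ that have a nearest pair $(p,u)$ in $E_{j_0}$ with
\begin{equation}\label{trans}
\ip{p-q}{u}\ne0 .
\end{equation}
Suppose not, and let $j$ be active.
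At a point $x$ where the Lipschitz function $\delta_j$ is differentiable, we have $\nabla\delta_j(x)=-\alpha u$, where $(p,u)$ is a nearest pair and $\alpha\ip{p-x}{u}=\delta_j(x)$.
Hence, for almost every $x$ near $x^*$,
\[
\ip{\nabla\delta_j(x)}{x-q}=\delta_j(x)-\alpha\ip{p-q}{u}=\delta_j(x).
\]
So near $x^*$ the function $\delta_j$ is homogeneous of degree one about $q$.
It follows that for $s$ slightly larger than $s^*$, the interior of $Q_s$ misses $A$, and $Q_s$ touches each $E_i$ near $p_i^*$.
By Lemma \ref{support}$(i)$, the point of contact lies in $p_i+L(u_i)$, so it is $p_i(s)$.
This contradicts the maximality of $s^*$ and proves the claim.

We may make the pair in \eqref{trans} the only nearest pair, so \eqref{trans} holds for all nearest pairs on some open set.
Lemma \ref{regular} now gives, for each $j\in\{0,\dots,k\}\cup\{j_0\}$, a point $x_j$ arbitrarily close to $x^*$ with a regular nearest pair $(p_j',u_j')$ in $E_j$, such that the pair with index $j_0$ satisfies \eqref{trans}.
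By Lemma \ref{support}$(i)$, the new flat with index $i\le k$ lies in $p_i+L(u_i)$.
The flat with index $j_0$ misses $q$.
So the intersection $M'$ of the new flats is a proper affine subspace of $M$, possibly empty.

\emph{Step 4: patching.}
Put $t_j=\delta_j(x_j)$.
If $j_0\ne\infty$, put also $(x_\infty,t_\infty)=(x^*,t^*)$.
Fix smooth functions $0\le\chi_i\le1$, supported in $B_i$ and equal to $1$ near $p_i^*$, and let $\chi_\infty=1-\sum_i\chi_i$.
Define
\[
f(y)=\sum_j\chi_j(y)\,\|y-x_j\|_K/t_j,\qquad Q'=\{f\le1\}.
\]
As the $x_j$ tend to $x^*$, the function $f$ tends to $f^*=\|\cdot-x^*\|_K/t^*$, locally uniformly and in $C^2$ near $\partial Q^*$.
So $Q'$ is a placement of a smooth gauge in $\mathcal N$.

We have $f\ge1$ on $A$.
At points where some $\chi_i=1$, and outside the balls $B_i$, this follows from the definition of $t_j$.
On the rest of $A\cap B_i$, the function $f^*$ is bounded below by a constant greater than $1$.
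Near each $p_j'$, the body $Q'$ coincides with $x_j+t_jK$.
Thus $Q'$ and the points $p_j'$ form a configuration that satisfies \eqref{keep}, with $M$ replaced by $M'$.

\emph{Step 5: conclusion.}
After at most $N$ rounds we have $M=\emptyset$, with at most $N+1$ contacts.
By Step 2 the final placement lies in $B(y_1,C\rho)$, with $C$ independent of $\rho$.
So it lies in $U$ if $\rho$ was chosen small enough.
The $p_i$ are isolated in $A\cap Q$.
To remove any other contacts, add to $f$ a small multiple of a smooth nonnegative function that vanishes near the $p_i$ and is positive at the other points of $A\cap Q$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Part $(a)$ is contained in Lemma \ref{renewal}.
For $(b)$, let $\mathcal O_n$ be the set of gauges $K$ for which $\Psi_K$ has at least $n$ nonzero Fourier coefficients.
By Lemma \ref{renewal}, $\mathcal O_n$ is open, and $A$ fails to be $K$-measurable exactly when $K\in\mathcal O_2$.
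It suffices to show that each $\mathcal O_n$ is dense.

Let $K$ and $Q=x_0+t_0K$ be as in Proposition \ref{pinned}.
Write $p_i=x_0+t_0z_i$, and let $\Pi_i$ be the orthogonal projection onto $L(u_i)^\perp$.
Condition \eqref{empty} says that
\begin{equation}\label{nosol}
\text{no }\xi\in\R^N\text{ satisfies }\Pi_i(\xi+z_i)=0\text{ for all }i,
\end{equation}
since for such a $\xi$ the point $x_0-t_0\xi$ would lie in every flat.

For small $\eta>0$, put $K_i=\conv\big(K\cup\{z_i+\eta^2u_i\}\big)$.
In what follows, constants do not depend on $\eta$.
Because $K$ has positive curvature, we have $\|\cdot\|_K\le1+C\eta^2$ on $K_i$, and
\begin{equation}\label{spike}
\begin{aligned}
K_i\setminus K&\subset z_i+\{v:|v|\le C\eta,\ |\ip{v}{u_i}|\le C\eta^2\},\\
K_i&\supset z_i+\{v:|v|\le c\eta,\ |\ip{v}{u_i}|\le c\eta^2\}.
\end{aligned}
\end{equation}
The sets $K_i\setminus K$ have disjoint closures.
So each $K_I$ is connected and locally convex, hence convex.
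Let
\[
\Gamma=\{v:\ |v|\le1,\ \ |\Pi_iv|\le\eta\text{ and }|\ip{v}{u_i}|\le\eta^2\text{ for all }i\}.
\]
We shall prove \eqref{ab} with $a=C\eta|\Gamma|$ and $b=c|\Gamma|$.
Lemma \ref{peak} then shows that some $K_I$ lies in $\mathcal O_n$ when $\eta$ is small.
Since $K_I\to K$ as $\eta\to0$, this proves the theorem.

\emph{The upper bound.}
Let $t\in[\tau,2\tau]$, and let $x$ be counted by $\Delta(t)$.
For each $i$ there is a point $y\in A\cap(x+t(K_i\setminus K))$.
Choose $w\in\W_{\kappa\tau}$ with $y\in A_w$.
Here $\kappa$ is a constant, so small that on $\conv A_w$ the direction of the gradient of $\|\cdot-x\|_K$ is within $\gamma(u_i)/2$ of $u_i$.
Let $y'\in F_{u_i}(A_w)$ be given by Lemma \ref{faces}$(i)$.
Integrating along the segment from $y'$ to $y$, we get
\[
c|y-y'|\le\|y-x\|_K-\|y'-x\|_K\le(1+C\eta^2)t-t .
\]
Fix a point $v_{w,i}\in F_{u_i}(A_w)$ for each $w$ and $i$.
Then $y'-v_{w,i}\in L(u_i)$, and by \eqref{spike} the vector $e=x+tz_i-v_{w,i}$ satisfies
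\begin{equation}\label{system}
|e|\le C\tau,\qquad|\Pi_ie|\le C\eta\tau,\qquad|\ip{e}{u_i}|\le C\eta^2\tau .
\end{equation}

In this way $(x,t)$ determines a tuple of words $(w_0,\dots,w_k)$.
By {\bf F1}, only $O(\tau^{-D})$ tuples can occur.
Fix one, and let $(\xi,\sigma)$ be the difference of two pairs $(x,t)$ that satisfy \eqref{system} for all $i$.
Then $|\Pi_i(\xi+\sigma z_i)|\le C\eta\tau$ for all $i$.
By \eqref{nosol}, the vector $(\Pi_iz_i)_i$ has positive distance from the range of the linear map $\xi\mapsto(\Pi_i\xi)_i$.
Hence $|\sigma|\le C\eta\tau$.
Moreover, if $\sigma=0$, then $\xi\in C\tau\Gamma$.
So each tuple accounts for a set of pairs $(x,t)$ of measure at most $C\eta\tau^{N+1}|\Gamma|$.
Summing over tuples gives the first inequality in \eqref{ab}.

\emph{The lower bound.}
Let $\beta>0$ be a small constant.
Put $t_1=t_0-\beta\eta^2$ and $\theta=\frac12\beta\min_i\ip{z_i}{u_i}>0$, and let $x\in x_0+\theta\Gamma$.
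The vector $e_i=x+t_1z_i-p_i$ satisfies
\[
|e_i|\le C\beta,\qquad|\Pi_ie_i|\le C\beta\eta,\qquad-C\beta\eta^2\le\ip{e_i}{u_i}<0 .
\]
So $x+t_1K$ lies in the open half-space $\{y:\ip{y-p_i}{u_i}<0\}$.
By Lemma \ref{support}$(i)$, it misses a fixed neighborhood of $p_i$ in $A$.
The rest of $A$ has positive distance from $Q$.
For small $\beta$, the placement $x+t_1K$ therefore misses $A$ and lies in $U$.

By regularity, the point $y_i=p_i+(I-\Pi_i)e_i$ belongs to $A$ when $\beta$ is small.
By \eqref{spike}, $(y_i-x)/t_1=z_i-\Pi_ie_i/t_1\in K_i$.
Thus every $x\in x_0+\theta\Gamma$ is counted by $\Delta(t_1)$.

Now let $w$ range over the words given by {\bf F3}, with $r_w=\lambda$ and $R_w=I$.
By {\bf F2}, the sets $S_w(x_0+\theta\Gamma)$ are disjoint, and their points are counted by $\Delta(\lambda t_1)$.
Hence $\Delta(\lambda t_1)\ge c\lambda^{N-D}|\Gamma|$ for arbitrarily small $\lambda$.
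This is the second inequality in \eqref{ab}. \qed

\subsection{Proof of Theorem \ref{rot}}
The nonlattice case is contained in Lemma \ref{renewal}, so let the system be lattice.
Let $B(x_0,t_0)$ be the ball in the definition of a vertex, with contact points $p_i=x_0+t_0u_i$, $0\le i\le N$.
The vectors $(u_i,1)$ form a basis of $\R^{N+1}$.

Fix a small $\theta>0$.
Choose smooth functions $0\le\varphi_i\le1$ on the unit sphere, with disjoint supports, such that $\varphi_i$ is supported within $\theta$ of $u_i$ and equals $1$ within $\theta/2$ of $u_i$.
Let $K$ be the closed unit ball, and let $K_i$ have radial function $1+\eps\varphi_i$.
For small $\eps$ all the $K_I$ are smooth gauges, and they tend to $K$ in $C^\infty$.

Let $(x,t)$ and $(x',t')$ be counted by $\Delta$, with $t,t'\in[\tau,2\tau]$ and $|x-x'|\le\theta\tau$.
There is $y\in A$ with $t<|y-x|\le(1+\eps)t$, in a direction from $x$ within $\theta$ of $u_i$.
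Hence
\[
t'<|y-x'|\le(1+\eps)t-\ip{x'-x}{u_i}+2\theta|x'-x| .
\]
Exchanging the two pairs, we get
\[
|t'-t+\ip{x'-x}{u_i}|\le2\eps\tau+2\theta|x'-x|\qquad\text{for all }i .
\]
If $\theta$ is small enough, this forces $|x'-x|+|t'-t|\le C\eps\tau$.
The relevant points $x$ are covered by $O(\tau^{-D})$ cubes of diameter $\theta\tau$.
The argument applies equally to the rotated gauges, so $\overline\Delta$ satisfies the first inequality in \eqref{ab} with $a=C\eps^{N+1}$.

Next put $t_1=(1-\eps/4)t_0$.
Let $|x-x_0|\le\eps t_0/8$, and let $R$ be within $\theta/4$ of $I$.
For small $\eps$, the ball $x+t_1K$ lies in $B(x_0,t_0)$, and $p_i\in x+t_1RK_i$ for every $i$.
Apply the maps $S_w$ with $r_w=\lambda$ from {\bf F3}.
Each of them contributes a ball of centers of radius $c\eps\lambda$, for all rotations within $\theta/4$ of $R_w$.
By {\bf F2}, $\overline\Delta(\lambda t_1)\ge c\eps^N\lambda^{N-D}$.

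So \eqref{ab} holds with $b/a\ge c/\eps$.
By Lemma \ref{peak}, for small $\eps$ there is an $I$ for which $t^{D-N}\overline V_{K_I}(t)$ does not converge.
By dominated convergence, $A$ then fails to be $RK_I$-measurable for some $R\in O(N)$. \qed

\begin{Example}
Let $b\ge2$ be an integer, and let $\mathcal D$ be a proper subset of $\{0,\dots,b-1\}^N$ that lies in no hyperplane.
Theorem \ref{main}$(b)$ applies to the attractor of the maps $x\mapsto(x+d)/b$, $d\in\mathcal D$.
This class contains the three-dimensional carpet of \cite{LRZ}, the Menger sponge, and an affine copy of the Sierpi\'nski tetrahedron, which has $D=2$.
For the carpet, the planes of two opposite walls of a cubical hole satisfy \eqref{empty}.
For a Cantor dust, two single points do.
\end{Example}

\begin{Example}
The pinwheel dissection \cite{Rad} cuts a right triangle with legs $1$ and $2$ into five similar triangles of ratio $1/\sqrt5$.
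One of them has no side on the boundary.
Discard it, and let $A$ be the attractor of the other four similarities.
The system is lattice, and its rotation group is infinite.
The discarded triangle is a hole whose sides lie in $A$, so its inscribed disc gives a vertex.
Theorem \ref{rot} applies.
\end{Example}

\section{Fractal strings with overlaps}\label{strings}

On the line every gauge is an interval, and $K$-measurability is ordinary Minkowski measurability.
Theorem \ref{main} then reduces to the theorem completed in \cite{KW}.
We finish by showing that its lattice half needs no separation condition.
In this section $D$ denotes the Minkowski dimension, which may be smaller than the similarity dimension.

\begin{Theorem}\label{line}
Let $A\subset\R$ be the attractor of a lattice self-similar system, with arbitrary overlaps.
If $0<D<1$, then $A$ is not Minkowski measurable.
\end{Theorem}

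\begin{proof}
Normalize $\diam A=1$, and let all ratios be powers of $r\in(0,1)$.
Suppose that $A$ is measurable.
Then $|A_t|\asymp t^{1-D}$ for $t\le1$.
By the theorem of Lapidus and Pomerance \cite{LP}, the number $n(t)$ of bounded gaps of $A$ longer than $t$ satisfies
\begin{equation}\label{gaps}
n(t)\sim\kappa t^{-D}\quad\text{as }t\to0^+,\qquad\text{for some }\kappa>0 .
\end{equation}
We shall find too many gaps of almost the same length.

Let $\lambda$ be a small power of $r$.
Each piece $A_w$ with $w\in\W_\lambda$ is a translate of $\lambda Y$, where $Y$ belongs to a fixed finite family $\mathcal Y$ of similar copies of $A$ with $\max Y=0$ and $\diam Y\le1$.
Let $\mathcal E_\lambda$ be the set of left endpoints of the gaps longer than $2\lambda$, so that $\#\mathcal E_\lambda\asymp\lambda^{-D}$.
For $e\in\mathcal E_\lambda$, every such piece that meets $[e-\lambda,e]$ has the form $e+\lambda(Y-\xi)$ with $0\le\xi\le1$.
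We say that $k\ge0$ \emph{occurs} at $e$ if one of these pieces has $2^{-k-1}<\xi\le2^{-k}$.

\emph{Step 1: few scales occur.}
We claim that
\begin{equation}\label{few}
\sum_{e\in\mathcal E_\lambda}\#\{k:k\text{ occurs at }e\}\le C\lambda^{-D}.
\end{equation}
Fix $Y\in\mathcal Y$ and a residue class modulo $4$.
Suppose that $M(e)+1$ values of $k$ in this class occur at $e$ through pieces of type $Y$.
Take one piece for each value, and use the one with the smallest $\xi$ as a reference.
After translating and rescaling by $1/\lambda$, the set $A$ contains $Y$ and $M(e)$ translates $Y-h$.
The shift belonging to $k$ satisfies $2^{-k-2}\le h\le2^{-k}$, so the intervals $[h/2,h]$ are disjoint.

By \eqref{gaps}, $Y$ has at least $ch^{-D}$ gaps longer than $4h$, if we count the left half-line as a gap.
At the right endpoint $b$ of each, there is a piece of $Y$ inside $[b,b+h/2]$ with diameter at least $ch$.
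Its translate by $-h$ lies in that gap, and all its points are at distance between $h/2$ and $h$ from $Y$.
Thus all these translated pieces are disjoint, for different gaps and for different $h$.
For small $t$, the $t$-neighborhood of each has length at least $ch^Dt^{1-D}$.
Undoing the rescaling, we get
\[
|A_t\cap[e-3\lambda,e+\lambda]|\ge cM(e)\lambda^Dt^{1-D}\qquad\text{for all small }t .
\]
These intervals have bounded overlap, and $|A_t|\le Ct^{1-D}$.
Hence $\sum_eM(e)\le C\lambda^{-D}$.
Summing over $Y$ and the four residue classes gives \eqref{few}.

\emph{Step 2: many gaps of almost equal length.}
Let $q_\lambda(k)$ be the proportion of points of $\mathcal E_\lambda$ at which $k$ occurs.
Pass to a sequence $\lambda\to0$ along which $q_\lambda(k)\to q(k)$ for every $k$.
By \eqref{few}, $\sum_kq(k)<\infty$.
Choose $k_0$ with $\sum_{k\ge k_0}q(k)<1/2$, and put $\delta=2^{-k_0}$.

Every nonempty union $Y'$ of members of $\mathcal Y$ is a null set that accumulates at $0$.
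For each of these finitely many unions, fix a gap $(\alpha,\beta)$ of $Y'$ with $-\delta/2<\alpha<\beta\le0$.
Let $\eps=2^{-k_1}$ be small.
For small $\lambda$ in the sequence, at least half of the points $e\in\mathcal E_\lambda$ have no occurring $k$ in $[k_0,k_1)$.
At such a point, every piece that meets $[e-\delta\lambda,e]$ has $\xi\le\eps$.
Let $Y'$ be the union of the types of these pieces.
Then $(A-e)/\lambda$ misses $(\alpha,\beta-\eps)$, and it meets both $[\alpha-\eps,\alpha]$ and $[\beta-\eps,\beta]$.
So $A$ has a gap in $[e-\lambda,e]$ whose length differs from $\lambda(\beta-\alpha)$ by at most $\lambda\eps$.

Different points $e$ give different gaps.
Thus at least $c\lambda^{-D}$ gaps have length within $\lambda\eps$ of $\lambda\ell$, for some $\ell$ in a fixed finite set of positive numbers, and $c$ does not depend on $\eps$.
By \eqref{gaps}, the number of such gaps is $(O(\eps)+o(1))\lambda^{-D}$.
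For small $\eps$ this is a contradiction.
\end{proof}

\begin{Example}
For every real $\theta$, the attractor of the maps $x/4$, $(x+1)/4$ and $(x+\theta)/4$ has $1/2\le D\le\log_43$.
By Theorem \ref{line}, it is never Minkowski measurable, whether or not the open set condition holds.
\end{Example}

\end{document}
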